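\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Logarithm-free concentration of polynomial random matrices\\ via Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Norm bounds for random matrices with polynomial entries are a basic tool in the study of spectral algorithms and the Sum-of-Squares hierarchy. For independent variables, the norm is governed by flattenings of the coefficient tensors, and the logarithmic factor in this bound can often be removed. The known proof of the logarithm-free bound uses independence twice: to decouple the polynomial, and to compare each linear layer with a free model.

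We show that a Poincar\'e inequality can replace independence. If $X$ satisfies such an inequality and $F$ is a matrix polynomial of degree $D$, then
\[
\E\|F(X)-\E F(X)\|\le C_D\big(\sigma+\ell^{(3D+1)/2}\,v\big).
\]
Here $\sigma$ and $v$ are norms of flattenings of the expected derivatives of $F$, and $\ell$ is the logarithm of the dimension. The proof uses Appell polynomials to reduce the problem to a Catalan recursion.

The bound holds for all log-concave vectors, and for discrete distributions such as high-temperature Ising models and random graphs with a fixed number of edges. As applications, we obtain logarithm-free bounds for a tensor network, for sample covariance matrices with dependent samples, and for a family of graph matrices.
\end{abstract}

\section{Introduction}

Consider the random matrix
\[
M=A_1\otimes A_1+\dots+A_m\otimes A_m,\qquad A_k\in\R^{N\times N},
\]
which appears in spectral algorithms for tensor PCA \cite{HSS15}. Suppose that the entries of the $A_k$ are independent signs and that $m$ is a power of $N$. The Efron--Stein recursion of Rajendran and Tulsiani \cite{RT23} bounds $\|M-\E M\|$ by $O(N\sqrt m\log N)$. The strong chaos inequalities of Bandeira, Lucca, Nizi\'c-Nikolac and van Handel \cite{BLNvH25} remove the logarithm.

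Now let the entries be drawn jointly from a convex body or an Ising model, or let them obey a global constraint. Is the norm still $O(N\sqrt m)$? Dependent inputs are the open direction named in \cite{RT23}, where Poincar\'e inequalities are suggested as a tool. We show that a Poincar\'e inequality suffices for polynomials of every fixed degree, with no logarithm in the leading term.

\paragraph{Matrix polynomials and their flattenings.}
A \emph{$k$-tensor} is a family $A=(A_I)_{I\in[n]^k}$ of real $d_1\times d_2$ matrices. It has two matrix indices and $k$ derivative indices. A \emph{flattening} arranges its entries in one matrix by assigning each of these $k+2$ indices to the rows or to the columns. Following \cite{BLNvH25}, we distinguish two kinds.
\begin{enumerate}
\item In a \emph{$\sigma$-flattening}, the two matrix indices are on opposite sides.
\item In a \emph{$v$-flattening}, they are on the same side, and the other side is not empty.
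\end{enumerate}
Let $\sigma(A)$ and $v(A)$ be the largest operator norm of a flattening of each kind. For $k=1$, with $|\cdot|$ denoting the Euclidean or Frobenius norm,
\[
\sigma(A)^2=\max\Big\{\Big\|\sum_iA_iA_i^\T\Big\|,\Big\|\sum_iA_i^\T A_i\Big\|\Big\},
\qquad v(A)=\sup_{|z|=1}\Big|\sum_iz_iA_i\Big|.
\]
The partial derivatives of order $k$ of a matrix polynomial $F$ form a $k$-tensor $\nabla^kF$. The $\sigma$-flattenings of $\E\nabla^kF$ correspond to the deterministic matrices at which the recursion of \cite{RT23} ends.

\paragraph{A bound without independence.}
A random vector $X\in\R^n$ satisfies a \emph{Poincar\'e inequality with constant $\kappa$} if
\[
\Var f(X)\le\kappa^2\,\E|\nabla f(X)|^2\qquad\text{for all smooth }f.
\]
For a polynomial $F:\R^n\to\R^{d_1\times d_2}$ of degree at most $D$, put
\[
\sigma_F=\max_{1\le k\le D}\kappa^k\sigma\big(\E\nabla^kF(X)\big),\qquad
v_F=\max_{1\le k\le D}\kappa^kv\big(\E\nabla^kF(X)\big),\qquad
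\ell=\log(d_1+d_2+n).
\]

\begin{theorem}[Logarithm-free bound]\label{thm:main}
Let $X$ satisfy a Poincar\'e inequality with constant $\kappa$, and let $F$ be a matrix polynomial of degree at most $D$. For every $q\ge1$,
\[
\big(\E\|F(X)-\E F(X)\|^q\big)^{1/q}\le C_D\Big(\sigma_F+\big(\ell^{(3D+1)/2}+q^D\big)v_F\Big),
\]
where $C_D$ depends only on $D$.
\end{theorem}

The theorem assumes no symmetry or convexity of the law of $X$, and $F$ need not be homogeneous or multilinear. In the example above, $\sigma_F$ is of order $N\sqrt m$ and $v_F$ is of order $N+\sqrt m$, so the second term is negligible.

\begin{remark}
Both terms are needed. For a Gaussian chaos, the expected norm is at least a constant times $\sigma_F$ \cite[Theorem 2.4]{BLNvH25}. For independent two-sided exponential variables and $F=\mathrm{diag}(x_i^D)$, both $\sigma_F$ and $v_F$ depend only on $D$, while the left side is of order at least $(\ell+q)^D$. So the power of $q$ is optimal, and the power of $\ell$ cannot be lower than $D$.
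\end{remark}

By the recent proof of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL26,BK26}, every log-concave vector satisfies a Poincar\'e inequality with $\kappa^2\le C\|\mathrm{Cov}\,X\|$ for an absolute constant $C$. Theorem~\ref{thm:main} therefore holds for all log-concave vectors, with $\kappa$ replaced by $\|\mathrm{Cov}\,X\|^{1/2}$.

\paragraph{Extending the framework to discrete distributions.}
On a finite set, the gradient is replaced by the moves of a Markov chain.

\begin{theorem}[Discrete distributions]\label{thm:discrete}
Let $X$ take finitely many values in $\R^n$. Suppose there are rates $w(x,y)\ge0$ between these values such that
\begin{enumerate}
\item $\Var f(X)\le\frac12\,\E\sum_yw(X,y)\big(f(y)-f(X)\big)^2$ for all $f$;
\item $|y-x|\le\kappa$ whenever $w(x,y)>0$;
\item $\sum_yw(x,y)\langle y-x,\theta\rangle^2\le\kappa^2|\theta|^2$ for all $x$ and $\theta$.
\end{enumerate}
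Then the conclusion of Theorem~\ref{thm:main} holds with this $\kappa$.
\end{theorem}

This covers every distribution on $\{\pm1\}^n$ whose Glauber dynamics has a constant spectral gap, and the uniform distribution on a slice.

\paragraph{Analyzing concentration.}
The matrix Poincar\'e inequalities of \cite{ABY20,HT21,GKS21} can be iterated in the manner of \cite{RT23}. This gives $O(\ell^D\sigma_F)$, with one logarithm for each derivative. The route of \cite{BLNvH25} to a better bound is to decouple $F$, condition on all layers but one, and apply the linear theory of \cite{BBvH23,BvH24}. A general Poincar\'e measure offers no such layers.

We instead apply the Poincar\'e inequality to powers of $F$. This leads to the matrices
\[
\Phi_a=\sum_i\partial_iF\,F^{2a}\,\partial_iF .
\]
Our main lemma says that, up to an error proportional to $v_F^2$, the inner factor $F^{2a}$ may be replaced by deterministic matrices. These record its correlation with polynomials of degree less than $D$. The moments of $F$ against such polynomials then obey a Catalan recursion, so they grow only exponentially. This is enough to rule out eigenvalues much larger than $\sigma_F$.

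\paragraph{Other related work.}
For independent variables, the recursion of \cite{RT23} is based on the matrix Efron--Stein inequality \cite{PMT16}. An approach by decoupling is given in \cite{TW25}, and the iteration of Khintchine inequalities goes back to \cite{HP93}. The closest earlier results are Theorems 2.5 and 2.7 of \cite{BLNvH25}. For chaoses in i.i.d.\ variables they give the bound of Theorem~\ref{thm:main}, with exponent $(D+2)/2$ for subgaussian variables and $(3D+3)/2$ for subexponential ones. The exact logarithmic factor for graph matrices in independent signs was found in \cite{XFQT26}.

For dependent variables, uniformly log-concave measures can be reduced to the Gaussian case by Caffarelli's theorem, as van Handel observed (see \cite{HT21}). Matrices whose entries are causal functionals are compared with free models in \cite{BDM26}. Scalar higher-order concentration under functional inequalities is studied in \cite{AW15,GS18}.

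Several ideas in our proof come from earlier work. Controlling crossing terms by $v$ is the idea of \cite{BBvH23}, which builds on \cite{Tro18}; see \cite{BKNPW26} for a Fock space treatment. A Catalan recursion for matrix moments appears in \cite{Tro18}. The one in our proof is the recursion suggested by free Poincar\'e inequalities, for which see \cite{LP09}. Appell polynomials are classical, and they also play a role in \cite{BK26}.

\paragraph{Potential extensions.}
We do not determine the best power of $\ell$, which lies between $D$ and $(3D+1)/2$. As in \cite{BLNvH25}, nothing is gained when $v_F$ is comparable to $\sigma_F$. This happens for graph matrices whose minimum vertex separator has two or more vertices. Theorem~\ref{thm:discrete} uses the size of a jump as its unit, so it is lossy for sparse models. We also do not verify its hypotheses for uniform regular graphs.

\paragraph{Organization of the paper.}
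Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:basic} gives the basic recursion, and Section~\ref{sec:why} explains why it loses logarithms. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from a factorization lemma, which is proved in Section~\ref{sec:factor}. Section~\ref{sec:apps} contains the proof of Theorem~\ref{thm:discrete} and the applications.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\|\cdot\|$ for the operator norm. For a random matrix or scalar $Y$, we write $\|Y\|_q=(\E\|Y\|^q)^{1/q}$; this is never a Schatten norm. The letter $C$ denotes constants that depend only on $D$ and may change from line to line. We usually omit the argument $X$.

For a word $I=(i_1,\dots,i_k)\in[n]^k$, put $\partial_I=\partial_{i_1}\cdots\partial_{i_k}$. The concatenation of two words is written $IJ$.

Until Section~\ref{sec:apps}, $X$ satisfies a Poincar\'e inequality, and by rescaling we take $\kappa=1$. We use the standard facts that $X$ has an exponential moment, and that a pair of independent copies of $X$ satisfies the same inequality. Summing over coordinates gives, for a smooth vector-valued or matrix-valued $g$ with $g$ and $\nabla g$ of polynomial growth,
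\begin{equation}\label{eq:P}
(\E|g|^2)^{1/2}\le|\E g|+\Big(\E\sum_i|\partial_ig|^2\Big)^{1/2}.
\end{equation}

\subsubsection*{Derivatives}

A flattening of $\nabla^jF$ is itself a matrix polynomial. In the next fact, every flattening that occurs on the left of an inequality also occurs on the right.

\begin{fact}\label{fact:flat}
Let $G$ be a flattening of $\nabla^jF$, where $j\ge1$.
\begin{enumerate}
\item If $G$ is a $\sigma$-flattening, then $\sigma(\nabla G)\le\sigma(\nabla^{j+1}F)$ pointwise. Moreover $\sigma_G\le\sigma_F$ and $v_G\le v_F$.
\item If $G$ is a $v$-flattening, then $\sigma(\nabla G)\le v(\nabla^{j+1}F)$ pointwise.
\end{enumerate}
\end{fact}

The dilation $\left[\begin{smallmatrix}0&F\\F^\T&0\end{smallmatrix}\right]$ is symmetric and has the same norm as $F$. Passing to it preserves $\sigma_F$, multiplies $v_F$ by at most $\sqrt2$, and changes $\ell$ by at most a factor of $2$.

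\subsubsection*{Appell polynomials}

The \emph{Appell polynomials} $P_I$ of $X$ are symmetric in the letters of $I$ and are defined, for small $\theta$, by
\[
e_\theta(x):=\frac{e^{\langle\theta,x\rangle}}{\E e^{\langle\theta,X\rangle}}=\sum_{k\ge0}\ \sum_{I\in[n]^k}P_I(x)\,\theta_{i_1}\cdots\theta_{i_k}.
\]
Since $\E e_\theta=1$, we have $P_\emptyset=1$ and $\E P_I=0$ for all other $I$. Since $\partial_ie_\theta=\theta_ie_\theta$, every symmetric family $(u_I)_{I\in[n]^r}$ with $r\ge1$ satisfies
\begin{equation}\label{eq:lower}
\partial_i\sum_{I\in[n]^r}P_I\,u_I=\sum_{J\in[n]^{r-1}}P_J\,u_{iJ}.
\end{equation}
It follows that every polynomial $g$ has the expansion
\begin{equation}\label{eq:appell}
g(x)=\sum_JP_J(x)\,\E\partial_Jg(X),
\end{equation}
where $J$ ranges over all words. Indeed, the two sides have the same expected derivatives of all orders, and these determine a polynomial.

A \emph{test vector of order $r$} is a random vector $\xi=\sum_{I\in[n]^r}P_I(X)u_I$, where the $u_I$ are deterministic Euclidean vectors with $\sum_I|u_I|^2\le1$. We may always take $(u_I)$ symmetric.

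\begin{lemma}\label{lem:test}
A test vector of order $r$ satisfies $\E|\xi|^2\le1$ and $(\E|\xi|^4)^{1/2}\le5^r$.
\end{lemma}

\begin{proof}
The case $r=0$ is clear. For $r\ge1$ we have $\E\xi=0$, and by \eqref{eq:lower} the gradient $\nabla\xi$ is a test vector of order $r-1$ in a larger space. So \eqref{eq:P} gives the first bound by induction. The Poincar\'e inequality for $|\xi|^2$ gives $\E|\xi|^4\le(\E|\xi|^2)^2+4\E|\xi|^2|\nabla\xi|^2$. By Cauchy--Schwarz, $(\E|\xi|^4)^{1/2}\le1+4(\E|\nabla\xi|^4)^{1/2}\le5^r$.
\end{proof}

\section{The basic recursion}\label{sec:basic}

In this section we iterate a matrix Poincar\'e inequality. The resulting bounds contain logarithms, and we will use them only in error terms.

\begin{proposition}\label{prop:crude}
For $1\le j\le D$ and $q\ge\ell$,
\[
\|\sigma(\nabla^jF)\|_q\le Cq^{D-j}\sigma_F,\qquad\|v(\nabla^jF)\|_q\le Cq^{D-j}v_F .
\]
Moreover,
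\begin{equation}\label{eq:conc}
\|F\|_q\le\E\|F\|+Cq^Dv_F .
\end{equation}
\end{proposition}

We use the following case of \cite[Theorem 7.1]{HT21}, whose proof we include.

\begin{lemma}\label{lem:HT}
Let $Y$ be a smooth $N_1\times N_2$ matrix function, with $Y$ and $\nabla Y$ of polynomial growth. For a positive integer $q\equiv2\pmod4$,
\[
\|Y-\E Y\|_q\le q\,(N_1+N_2)^{1/q}\,\|\sigma(\nabla Y)\|_q .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:crude}]
Increasing $q$ by at most $4$, we may assume that $q\equiv2\pmod4$. Let $G$ be a $\sigma$-flattening of $\nabla^jF$. Its dimensions are at most $e^{C\ell}$. So Lemma~\ref{lem:HT} and Fact~\ref{fact:flat} give
\[
\|G\|_q\le\sigma_F+Cq\,\|\sigma(\nabla^{j+1}F)\|_q .
\]
There are at most $C$ flattenings and $\nabla^{D+1}F=0$, so downward induction on $j$ gives the first bound. The second is proved in the same way.

The smooth scalar functions $f_k=(e^{-k^2}+\tr(FF^\T)^k)^{1/2k}$ converge to $\|F\|$. We have $\partial_if_k=\tr(Z^\T\partial_iF)$ for a matrix $Z$ with $|Z|\le1$, so $|\nabla f_k|\le v(\nabla F)$. Applying Lemma~\ref{lem:HT} to $f_k$ and letting $k\to\infty$ gives \eqref{eq:conc}.
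\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:HT}]
Replace $Y$ by its dilation and let $\Gamma=\sum_i(\partial_iY)^2$. Then $\|\Gamma\|^{1/2}$ is the quantity $\sigma(\nabla Y)$ of the statement. Let $W=Y(X)-Y(X')$ for an independent copy $X'$, and let $r=q/2$. Since $r$ is odd, $\E W^r=0$.

In an eigenbasis of $W$, the $(t,u)$ entry of a derivative of $W^r$ is the same entry of the derivative of $W$, multiplied by $\sum_{a+b=r-1}\lambda_t^a\lambda_u^b$. The square of this multiplier is at most $r^2(\lambda_t^{q-2}+\lambda_u^{q-2})/2$. The Poincar\'e inequality for $(X,X')$ and H\"older's inequality give
\[
\E\tr W^q\le r^2\,\E\tr\big[W^{q-2}(\Gamma(X)+\Gamma(X'))\big]\le2r^2(\E\tr W^q)^{1-2/q}(\E\tr\Gamma^{q/2})^{2/q}.
\]
Rearrange, and use Jensen's inequality to remove $X'$.
\end{proof}

\section{Why the basic recursion loses logarithms}\label{sec:why}

This section is motivation only. Let $F$ be symmetric. The derivative of $F^p$ has the $p$ terms $F^a(\partial_iF)F^b$ with $a+b=p-1$. Lemma~\ref{lem:HT} bounds them all by the same quantity, and so loses a factor $p$. The squared norm of such a term, summed over $i$, is $\tr(F^b\,\HH[F^{2a}]\,F^b)$, where
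\[
\HH[Y]=\sum_i\partial_iF\,Y\,\partial_iF .
\]

If $F$ is linear, the map $\HH$ is deterministic. For a normalized Wigner matrix it is close to $Y\mapsto(\tr Y/d)\,\mathrm{Id}$. This map averages over the spectrum and barely sees a few large eigenvalues. If such eigenvalues dominate $F^p$, only the terms with $a$ or $b$ small should then matter.

For higher degrees, $\HH$ is random and depends on the same variables as its argument. A product $W_1W_2$ of two Wigner matrices already produces terms of the forms
\[
W_1\,(\tr Y/d)\,W_1\qquad\text{and}\qquad\big(\tr(W_2YW_2)/d\big)\,\mathrm{Id}.
\]
The outer factors $W_1$ do not concentrate and must be kept. The inner factors $W_2$ are correlated with $Y=F^{2a}$ and must be averaged together with it. In a general polynomial the variables have no such order, and one variable may play both roles. The Appell expansion separates the two roles without choosing an order.

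\section{The logarithm-free framework}\label{sec:main}

In this section and the next, $F$ is a symmetric $d\times d$ polynomial of degree at most $D$ with $\E F=0$. By dilation and centering, this loses no generality. Define
\[
\Phi_a=\sum_i\partial_iF\,F^{2a}\,\partial_iF,\qquad
S=\max_{1\le j\le D}\sigma(\nabla^jF),\qquad
\mu_a=\sup_\xi\,(\E|F^a\xi|^2)^{1/2}.
\]
The supremum is over test vectors in $\R^d$ of order at most $D-1$. Note that $\Phi_a$ and $S$ are random, while $\mu_a$ is a number, and $\mu_0=1$.

\begin{lemma}[Factorization]\label{lem:factor}
Let $a\ge1$, and let $p\ge\ell$ be an integer with $p\equiv2\pmod4$. There is a random matrix $R_a$ such that
\[
\|\Phi_a\|\le C\mu_a^2S^2+\|R_a\|\quad\text{pointwise},\qquad
\|R_a\|_p\le Ca\,p^{3D-2}\,\sigma_Fv_F^2\,\|F\|_{8pa}^{2a-1}.
\]
\end{lemma}

For $a=0$ we have $\|\Phi_0\|\le S^2$, and we set $R_0=0$. We prove the lemma in Section~\ref{sec:factor}. Here we deduce the main theorem from it.

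\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $D$; constant polynomials need no argument. Put $s=\sigma_F+\ell^{(3D+1)/2}v_F$. If $s=0$, then $F=0$ by \eqref{eq:appell}. By \eqref{eq:conc}, it suffices to show that $\E\|F\|\le Cs$. So suppose that
\begin{equation}\label{eq:hyp}
\E\|F\|\ge Ks>0 .
\end{equation}
We will reach a contradiction when $K$ is large in terms of $D$. No constant $C$ below depends on $K$.

Let $p$ be the least integer with $p\ge\max\{\ell,6\}$ and $p\equiv2\pmod4$, so that $\ell\le p\le6\ell$. Set
\[
m=\lceil(\log p)/8\rceil,\qquad Q=8pm,\qquad B=\|F\|_Q .
\]
Then $1\le m\le p-2$ and $Q^D\le C\ell^{D+1/2}$. By \eqref{eq:conc} and \eqref{eq:hyp}, for large $K$,
\begin{equation}\label{eq:B}
Ks\le\E\|F\|\le B\le2\,\E\|F\| .
\end{equation}
For $j\ge1$, each $\sigma$-flattening of $\nabla^jF$ has degree less than $D$, dimensions at most $e^{C\ell}$, and a mean of norm at most $\sigma_F$. The induction hypothesis and Fact~\ref{fact:flat} give
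\begin{equation}\label{eq:S}
\|S\|_Q\le C_0s
\end{equation}
for a constant $C_0$ depending only on $D$. Since $\E F=0$, applying \eqref{eq:P} to $Fy$ for a unit vector $y$ shows that
\begin{equation}\label{eq:second}
\|\E F^2\|\le\E S^2\le C_0^2s^2 .
\end{equation}

The following claim is proved below.

\begin{claim}\label{claim:decay}
There is a constant $C_1$, depending only on $D$, for which the following holds when $K$ is large. With $\eps=C_1/K$ and $\gamma=C_1m^{3/2}/(Kp^{3/2})$,
\[
\|\Phi_a\|_p^{1/2}\le\big((4\eps)^{a+1}+2\gamma\big)B^{a+1}\qquad\text{for }0\le a\le m .
\]
\end{claim}

Let $M=(\E\tr F^{2p})^{1/2p}$. By \eqref{eq:B} we have $B\le2M$. By \eqref{eq:P},
\begin{equation}\label{eq:trace}
M^p\le|\E F^p|+\Big(\E\sum_i|\partial_i(F^p)|^2\Big)^{1/2}.
\end{equation}
We will use $d^{1/p}\le e$, together with the inequality $\tr F^{2b}\le d^{1-b/p}(\tr F^{2p})^{b/p}$ for $b\le p$. Applying Cauchy--Schwarz to each column of $\E[F\cdot F^{p-1}]$ gives
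\[
|\E F^p|\le\|\E F^2\|^{1/2}(\E\tr F^{2p-2})^{1/2}\le CsM^{p-1}\le\frac CKM^p .
\]

For $0\le a\le m$ and $b=p-1-a$, let $T_a=(\E\sum_i|F^a(\partial_iF)F^b|^2)^{1/2}$. H\"older's inequality gives
\[
T_a^2=\E\tr(F^b\Phi_aF^b)\le\E\big[\|\Phi_a\|\tr F^{2b}\big]\le\|\Phi_a\|_{p/(a+1)}\,e^{a+1}M^{2b}.
\]
By Claim~\ref{claim:decay} and $2\sqrt e<4$,
\begin{equation}\label{eq:Ta}
T_a\le\big((16\eps)^{a+1}+2\gamma\,4^{a+1}\big)M^p .
\end{equation}

In an eigenbasis of $F$, the $(t,u)$ entry of $\partial_i(F^p)$ is $(\partial_iF)_{tu}\sum_{a+b=p-1}\lambda_t^a\lambda_u^b$. By symmetry, the entries with $|\lambda_t|\le|\lambda_u|$ carry at least half of the squared Frobenius norm. For these entries, the multiplier has absolute value at most
\[
\sum_{a<m}|\lambda_t|^a|\lambda_u|^{p-1-a}+p\,|\lambda_t|^m|\lambda_u|^{p-1-m}.
\]
By the triangle inequality, the last term of \eqref{eq:trace} is therefore at most $\sqrt2\,(\sum_{a<m}T_a+pT_m)$. Dividing \eqref{eq:trace} by $M^p$ and using \eqref{eq:Ta}, we obtain
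\[
1\le\frac CK+\sqrt2\,\Big(\sum_{a<m}(16\eps)^{a+1}+p\,(16\eps)^{m+1}+4p\,\gamma\,4^{m+1}\Big).
\]
For large $K$ we have $16\eps\le e^{-8}$, and hence $p(16\eps)^m\le1$. Also $4^m\le4p^{1/5}$, so
\[
p\,\gamma\,4^{m+1}\le Cm^{3/2}p^{-3/10}/K\le C/K .
\]
Thus $1\le C/K$, which is false for large $K$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:decay}]
We first replace the random variable $S$ in Lemma~\ref{lem:factor} by a constant. Fix $0\le a\le m$. By Cauchy--Schwarz and Lemma~\ref{lem:test}, $\mu_a\le CB^a$. By \eqref{eq:S},
\[
\big\|S^2\,\mathbf 1\{S>e^4C_0s\}\big\|_p\le C_0^2s^2e^{-4(Q/p-2)}\le C_0^2s^2e^{-24m}\le\frac{CB^2}{K^2p^3}.
\]
By \eqref{eq:B}, we have $\sigma_F\le B/K$ and $v_F\le B/(K\ell^{(3D+1)/2})$. So Lemma~\ref{lem:factor} gives $\|R_a\|_p\le CmB^{2a+2}/(K^3p^3)$. Combining these bounds, we find a random variable $Z_a\ge0$ with
\begin{equation}\label{eq:Z}
\|\Phi_a\|\le Cs^2\mu_a^2+Z_a,\qquad\|Z_a\|_p\le\delta^2B^{2a+2},\qquad\delta=\frac{C\sqrt m}{Kp^{3/2}} .
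\end{equation}

Next we bound $\mu_j$ for $1\le j\le m$. Let $\mu_{j,r}$ be the supremum defining $\mu_j$, restricted to test vectors of order $r$, and put $\mu_{j,-1}=0$. For such a test vector $\xi$, apply \eqref{eq:P} to $F^j\xi$. There are three kinds of terms.
\begin{enumerate}
\item The mean satisfies $|\E F^j\xi|\le\|\E F^2\|^{1/2}\mu_{j-1}\le Cs\mu_{j-1}$, by \eqref{eq:second}.
\item When the derivative falls on $\xi$, equation \eqref{eq:lower} gives $\E\sum_i|F^j\partial_i\xi|^2\le\mu_{j,r-1}^2$.
\item When it falls on a factor of $F^j$, we get a term with $a+b=j-1$. By \eqref{eq:Z},
\begin{align*}
\E\sum_i|F^a(\partial_iF)F^b\xi|^2=\E\langle F^b\xi,\Phi_aF^b\xi\rangle
&\le Cs^2\mu_a^2\mu_b^2+\E\big[Z_a\|F\|^{2b}|\xi|^2\big]\\
&\le Cs^2\mu_a^2\mu_b^2+C\delta^2B^{2j}.
\end{align*}
The last step uses H\"older's inequality with exponents $4,4,2$, and Lemma~\ref{lem:test}.
\end{enumerate}
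Since $\mu_0=1$, it follows that
\[
\mu_{j,r}\le\mu_{j,r-1}+Cs\sum_{a+b=j-1}\mu_a\mu_b+Cm\delta B^j .
\]
Iterate this over $r\le D-1$, and put $x_j=\mu_j/B^j$. If $C_1$ is large enough, then
\begin{equation}\label{eq:catalan}
x_0=1,\qquad x_j\le\eps\sum_{a+b=j-1}x_ax_b+\gamma\qquad(1\le j\le m).
\end{equation}

Let $c_j$ be $\eps^j$ times the $j$th Catalan number. Then $c_j=\eps\sum_{a+b=j-1}c_ac_b$ for $j\ge1$, and $c_j\le(4\eps)^j$. For large $K$ we have $\eps\le1/12$ and $m\gamma\le1$, and in particular $\sum_ac_a\le2$. We show by induction that $x_j\le c_j+2\gamma$. This holds for $j=0$, and the inductive step from \eqref{eq:catalan} is
\[
x_j\le c_j+8\eps\gamma+4\eps m\gamma^2+\gamma\le c_j+2\gamma .
\]
Finally, if $C_1$ is large enough, \eqref{eq:Z} gives $\|\Phi_a\|_p^{1/2}\le(\eps x_a+\gamma)B^{a+1}$. The claim follows.
\end{proof}

\section{Proof of the factorization lemma}\label{sec:factor}

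Fix $a\ge1$ and write $h=F^{2a}$. For a word $I$, define a linear map on $d\times d$ matrices by
\[
\HH_I(x)[Y]=\partial_I\Big(\sum_l\partial_lF(x)\,Y\,\partial_lF(x)\Big),
\]
where $Y$ is held fixed during the differentiation. This is a polynomial in $x$, and it vanishes when $I$ has more than $2D-2$ letters. We have $\Phi_a=\HH_\emptyset[h]$. Introduce the deterministic matrices $H_J=\E[P_J(X)h(X)]$, and set
\[
\Psi(x)=\sum_J\HH_J(x)[H_J],\qquad R_a=\Phi_a-\Psi,
\]
where $J$ ranges over all words. Lemma~\ref{lem:factor} is the combination of the next two lemmas.

\begin{lemma}\label{lem:Psi}
Pointwise, $\|\Psi\|\le C\mu_a^2S^2$.
\end{lemma}

\begin{lemma}\label{lem:R}
For an integer $p\ge\ell$ with $p\equiv2\pmod4$, we have $\|R_a\|_p\le Ca\,p^{3D-2}\sigma_Fv_F^2\|F\|_{8pa}^{2a-1}$.
\end{lemma}

\subsection{Bounding the main term}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
Let $H^{b,b'}$ be the block matrix with blocks $H_{IJ}$, where $I\in[n]^b$ and $J\in[n]^{b'}$. Let $G_b$ be the block column with blocks $\partial_{lI}F$, where $l\in[n]$ and $I\in[n]^b$. It is a $\sigma$-flattening of $\nabla^{b+1}F$, so $\|G_b\|\le S$. By the Leibniz rule and the symmetry of $H_J$ in the letters of $J$,
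\[
\Psi=\sum_{0\le b,b'\le D-1}\binom{b+b'}{b}\,G_b^\T\big(\mathrm{Id}_n\otimes H^{b,b'}\big)G_{b'} .
\]
It remains to show that $\|H^{b,b'}\|\le C\mu_a^2$ for $b,b'\le D-1$.

Consider the following matrices, again indexed by $I\in[n]^b$ and $J\in[n]^{b'}$:
\[
N^{b,b'}=\big(\E[P_IP_J\,h]\big)_{I,J},\qquad L^{b,b'}=\big(\E[P_IP_J]\big)_{I,J}.
\]
On unit vectors, the bilinear form of $N^{b,b'}$ equals $\E\langle F^a\xi,F^a\xi'\rangle$ for test vectors $\xi,\xi'$ of orders $b,b'$. Hence $\|N^{b,b'}\|\le\mu_a^2$. In the same way, Lemma~\ref{lem:test} gives $\|L^{b,b'}\|\le1$.

The definition of $e_\theta$ gives the identity
\[
e_\theta\,e_{\theta'}=\E[e_\theta\,e_{\theta'}]\;e_{\theta+\theta'}.
\]
Compare the terms of degree $b$ in $\theta$ and $b'$ in $\theta'$, multiply by $h$, and take expectations. This yields
\[
N^{b,b'}=\sum_{c\le b,\ c'\le b'}\binom{c+c'}{c}\,\Pi_b\big(L^{b-c,\,b'-c'}\otimes H^{c,c'}\big)\Pi_{b'},
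\]
where $\Pi_b$ is the orthogonal projection that symmetrizes $b$ letters. The term with $(c,c')=(b,b')$ equals $\binom{b+b'}{b}H^{b,b'}$. Solving for it and using induction on $b+b'$ gives $\|H^{b,b'}\|\le C\mu_a^2$.
\end{proof}

\subsection{Bounding the remainder}

Each term of the remainder will contain a derivative of $h$ placed between two factors that share a summation index. The next lemma bounds such a crossing with two factors of $v$.

\begin{lemma}[Crossing bound]\label{lem:cross}
Let $U=(U_{lI})$, $V=(V_j)$ and $W=(W_{lJ})$ be tensors of $d\times d$ matrices, where $l,j\in[n]$, $I\in[n]^b$ and $J\in[n]^{b'}$. The tensor $A_{IjJ}=\sum_lU_{lI}V_jW_{lJ}$ satisfies
\[
\sigma(A)\le v(V)\,\max\{v(U)\sigma(W),\ \sigma(U)v(W)\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
For each word $I$, define
\[
R_I(x)=\HH_I(x)[h(x)]-\sum_J\HH_{IJ}(x)[H_J],
\]
so that $R_\emptyset=R_a$. These matrices have two properties.

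First, $\E R_I=0$. Indeed, \eqref{eq:appell} gives $\HH_I(x)=\sum_JP_J(x)\,\E\HH_{IJ}$, and therefore
\[
\E\big[\HH_I[h]\big]=\sum_J(\E\HH_{IJ})[H_J].
\]
Second, since the $H_J$ are constant,
\[
\partial_jR_I=R_{Ij}+\HH_I[\partial_jh].
\]

Let $R^{(r)}$ be the $r$-tensor $(R_I)_{I\in[n]^r}$, and let $E^{(r)}$ be the $(r+1)$-tensor $(\HH_I[\partial_jh])_{I\in[n]^r,\,j\in[n]}$. For $r\le2D-2$, the $\sigma$-flattenings of $R^{(r)}$ are centered and have dimensions at most $e^{C\ell}$. Applying Lemma~\ref{lem:HT} to each of them gives
\[
\|\sigma(R^{(r)})\|_p\le Cp\,\Big(\|\sigma(R^{(r+1)})\|_p+\|\sigma(E^{(r)})\|_p\Big).
\]
The recursion stops because $R^{(2D-1)}=0$. Thus
\begin{equation}\label{eq:Rsum}
\|R_a\|_p\le C\sum_{r=0}^{2D-2}p^{r+1}\|\sigma(E^{(r)})\|_p .
\end{equation}

By the Leibniz rule, $E^{(r)}$ is a sum of at most $2^r$ tensors of the form in Lemma~\ref{lem:cross}, up to reordering of the indices. In each of them $U=\nabla^{b+1}F$, $V=\nabla h$ and $W=\nabla^{b'+1}F$, with $b+b'=r$ and $b,b'\le D-1$. The product rule and the formula for $v$ of a $1$-tensor give
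\[
v(\nabla h)\le2a\,\|F\|^{2a-1}\,v(\nabla F).
\]
The bound of Lemma~\ref{lem:cross} is then a product of four random factors. Estimate each in $L_{4p}$, using Proposition~\ref{prop:crude} for three of them:
\[
\|\sigma(E^{(r)})\|_p\le Ca\,p^{(D-1)+(2D-2-r)}\,\sigma_Fv_F^2\,\|F\|_{8pa}^{2a-1}.
\]
Substituting into \eqref{eq:Rsum} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Fix a $\sigma$-flattening of $A$, with the row index of the blocks on the row side. Transposing all blocks and exchanging $U$ with $W$ if necessary, we may assume that $j$ is on the row side. Split $I$ into its row part $I_1$ and its column part $I_2$, and split $J$ likewise. The flattening maps a vector $z$ to the vector whose $(r,I_1,j,J_1)$ coordinate is
\[
\sum_{l,t,u,c,I_2,J_2}U_{lI}[r,t]\;V_j[t,u]\;W_{lJ}[u,c]\;z[c,I_2,J_2].
\]
We evaluate this sum in three steps. Each step applies a flattening to some of the current indices and the identity to the others.
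\begin{enumerate}
\item Use $W$ to map $(c,J_2)$ to $(u,l,J_1)$. This is a $\sigma$-flattening of $W$.
\item Use $U$ to map $(l,I_2)$ to $(r,t,I_1)$. This is a $v$-flattening of $U$.
\item Use $V$ to map $(t,u)$ to $j$. This is a $v$-flattening of $V$.
\end{enumerate}
The composition has norm at most $\sigma(W)v(U)v(V)$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Discrete distributions}

We reduce to the continuous case by adding Gaussian noise. Poincar\'e inequalities for Gaussian mixtures are studied more generally in \cite{CCN21}.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
By rescaling, take $\kappa=1$. Let $G$ be a standard Gaussian vector independent of $X$. For smooth $f$, put $\bar f(x)=\E f(x+G)$. If $z=y-x$ has $|z|\le1$, the Gaussian change of measure gives
\[
\bar f(y)-\bar f(x)=\int_0^1\E\Big[\langle z,\nabla f(x+G)\rangle\,e^{t\langle z,G\rangle-t^2|z|^2/2}\Big]dt .
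\]
By Cauchy--Schwarz, the square of this difference is at most $e\,\E\langle z,\nabla f(x+G)\rangle^2$. The three hypotheses then give
\[
\Var\bar f(X)\le\tfrac e2\,\E|\nabla f(X+G)|^2 .
\]
Adding the Gaussian Poincar\'e inequality, applied conditionally on $X$, shows that $X+G$ satisfies a Poincar\'e inequality with constant $\sqrt3$.

Let $\widetilde F=e^{-\Delta/2}F$, where $\Delta$ is the Laplacian. This is a polynomial of degree at most $D$ with $\E\widetilde F(x+G)=F(x)$ for every $x$. Hence $\E\nabla^k\widetilde F(X+G)=\E\nabla^kF(X)$ for all $k\ge0$. Apply Theorem~\ref{thm:main} to $\widetilde F(X+G)$, and use Jensen's inequality conditionally on $X$.
\end{proof}

The hypotheses hold in the following cases.
\begin{enumerate}
\item \textbf{Glauber dynamics.} Let $X\in\{\pm1\}^n$ satisfy $\Var f\le\rho^{-1}\sum_i\E\Var(f\mid X_{-i})$ with $0<\rho\le1$. Flip each coordinate at $\rho^{-1}$ times its conditional flip probability. This gives $\kappa=2/\sqrt\rho$. For an Ising model with weights $\exp(\frac12\langle x,Jx\rangle+\langle b,x\rangle)$ and $0\preceq J\prec\mathrm{Id}$, one may take $\rho=1-\|J\|$ \cite{EKZ22}.
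\item \textbf{A global constraint.} Let $X$ be uniform among the vectors in $\{\pm1\}^n$ with a given sum. Transpose each pair of coordinates at rate $1/n$. The spectral gap is at least $1$ \cite{DS81}, and $\frac4n\sum_{i<j}(\theta_i-\theta_j)^2\le4|\theta|^2$. This gives $\kappa=2\sqrt2$. The edge indicators of a uniform graph with a given number of edges are of this form.
\end{enumerate}

In the rest of this section, the random variables \emph{jointly} satisfy the hypothesis of Theorem~\ref{thm:main} or of Theorem~\ref{thm:discrete}, with constant $\kappa$. We compute flattenings by the following rule, used in \cite{RT23,BLNvH25}.

\begin{fact}\label{fact:rule}
Let $t$ range over $[N_1]\times\dots\times[N_r]$, and let $\mathcal R\cup\mathcal C=[r]$. The matrix $\sum_te_{t_{\mathcal R}}e_{t_{\mathcal C}}^\T$ has norm $\prod_{i\in\mathcal R\triangle\mathcal C}\sqrt{N_i}$. Omitting some values of $t$ does not increase the norm.
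\end{fact}

Indeed, the matrix is block diagonal with all-ones blocks, and its entries are nonnegative.

\subsection{A simple tensor network and sample covariance matrices}

\begin{corollary}\label{cor:quad}
Let $A_1,\dots,A_m\in\R^{N\times N}$ have mean zero. Then
\[
\E\Big\|\sum_kA_k\otimes A_k-\E\sum_kA_k\otimes A_k\Big\|\le C\kappa^2\Big(N\sqrt m+(N+\sqrt m)\log^{7/2}(2Nm)\Big).
\]
If $X\in\R^{d\times N}$ has mean zero and $d\ge\log^7N$, then
\[
\E\|XX^\T-\E XX^\T\|\le C\kappa^2\big(\sqrt{dN}+d\big).
\]
\end{corollary}

\begin{proof}
Both polynomials are homogeneous quadratics in centered variables, so $\E\nabla F=0$. In each case $\nabla^2F$ is a sum of two tensors to which Fact~\ref{fact:rule} applies.

The first polynomial has entries $\sum_kx_{k,i_1,j_1}x_{k,i_2,j_2}$. The $\sigma$-flattenings of the two tensors have norm $N\sqrt m$ or $N$, and their $v$-flattenings have norm $\sqrt m$ or $N$.

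The second has entries $\sum_ax_{ia}x_{ja}$. The $\sigma$-flattenings have norm $\sqrt{dN}$, $d$ or $1$, and the $v$-flattenings have norm $\sqrt N$ or $\sqrt d$. The error term is absorbed because $\log^7(2dN)\le Cd$.
\end{proof}

The first bound is $O(\kappa^2N\sqrt m)$ when $m$ is a positive power of $N$, which answers the question in the introduction. The second gives the rate $\sqrt{d/N}+d/N$ for covariance estimation, known for independent log-concave samples from \cite{ALPT10}. Here the samples may be dependent.

\subsection{Graph matrices}

Let $X$ be indexed by the pairs in $[N]$. Let $\tau$ be a connected graph with $t$ vertices, edges $e_1,\dots,e_k$, and two distinct marked vertices $u,u'$. Define the $N\times N$ matrix
\[
M_\tau[i,j]=\sum_\varphi k!\,P_{(\varphi(e_1),\dots,\varphi(e_k))}(X),
\]
where $\varphi$ ranges over injections of the vertices into $[N]$ with $\varphi(u)=i$ and $\varphi(u')=j$. When the coordinates of $X$ are independent and centered, each summand is the monomial $\prod_rX_{\varphi(e_r)}$, and $M_\tau$ is the usual graph matrix \cite{AMP16}. In general, the Appell polynomial subtracts lower-order terms caused by the means and correlations of $X$.

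\begin{corollary}
If adding an edge between $u$ and $u'$ makes $\tau$ free of cut vertices, then
\[
\E\|M_\tau\|\le C_\tau\,\kappa^kN^{(t-1)/2}.
\]
\end{corollary}

\begin{proof}
The expected derivatives of order less than $k$ vanish, including $\E M_\tau$. The tensor $\nabla^kM_\tau$ is that of the usual graph matrix. After fixing an order and an orientation of the edges, it splits into $O_\tau(1)$ tensors covered by Fact~\ref{fact:rule}. A flattening partitions the edges into sets $E_1,E_2$, with vertex sets $V(E_1),V(E_2)$.

In a $\sigma$-flattening, $\mathcal R=\{u\}\cup V(E_1)$ and $\mathcal C=\{u'\}\cup V(E_2)$. These sets meet because $\tau$ is connected, so the norm is at most $N^{(t-1)/2}$.

In a $v$-flattening, $\mathcal R=\{u,u'\}\cup V(E_1)$ and $\mathcal C=V(E_2)$, with $E_2\ne\emptyset$. Each set has at least two vertices, and every edge of the augmented graph lies inside one of them. That graph is connected and has no cut vertex, so $|\mathcal R\cap\mathcal C|\ge2$. The norm is therefore at most $N^{(t-2)/2}$. Since $\ell=O(\log N)$, the error term in Theorem~\ref{thm:main} is absorbed.
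\end{proof}

For independent signs, $N^{(t-1)/2}$ is the true order of the norm for these shapes \cite{XFQT26}.

\end{document}
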